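\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Gpd}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Op}{\mathcal P}
\newcommand{\Cospan}{\mathcal{C}\mathit{ospan}}
\newcommand{\Span}{\mathcal{S}\mathit{pan}}
\newcommand{\Surj}{\mathcal{S}\mathit{urj}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\Da}{\!\Downarrow\!}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Env}{Env}

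\begin{document}

\title[Plus constructions and envelopes]{Plus constructions, envelopes of operads,
and unique factorization categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann and Monaco characterize prehereditary unique factorization categories (UFCs)
by the property that their plus construction is a Feynman category on the groupoid of
arrows. We give a short proof. In a UFC, every chain of composable morphisms is uniquely
a product of connected chains. Hence both the generators and the relations of the plus
construction may be taken to be connected. In the prehereditary case they present a
colored operad, whose envelope is the plus construction. The converse comes from a
functor to cospans. No calculus of fractions and no standard forms are needed.

We also settle the further assertion that these Feynman categories are cubical. It fails
for finite sets and surjections, and it holds exactly when every basic morphism has one
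input and one output.
\end{abstract}

\maketitle

\section*{Introduction}

Plus constructions go back to the work of Baez and Dolan on opetopes \cite{BD}. There are
versions for Feynman categories (FCs) \cite{KW}, operadic categories \cite{BM} and moment
categories \cite{Be}. Kaufmann and Monaco \cite{KM} define one, $\M^+$, for every
symmetric monoidal category $\M$. Its objects are the morphisms of $\M$, and it is
generated by isomorphisms of arrows and formal compositions
$\gamma_{\psi,\phi}\colon\psi\ot\phi\to\psi\phi$.

Their main result, \cite[Theorem 4.15]{KM}, makes four assertions.
(1)~If $\M$ is a prehereditary unique factorization category (UFC), then $\M^+$ is an FC
on the groupoid $\Iso(\M\downarrow\M)$, and its basic morphisms are given by connected
decorated composition graphs.
(2)~For any UFC, these morphisms generate $\M^+$.
(3)~Conversely, if $\M^+$ is an FC, then $\M$ is a prehereditary UFC with the same basis.
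(4)~These FCs have a proper degree function and are cubical.
The proof first determines all morphisms of $\M^+$, by means of a roof calculus, crossed
subcategories and standard forms for box diagrams, and then reads off the axioms.

Our proof works with the presentation of $\M^+$ instead. The generators are indexed by
composable pairs, and the associativity relations by composable triples. One lemma shows
that pairs and triples factor uniquely into connected ones, so the connected generators
and relations suffice. The prehereditary condition says that each of these has a single
basic object as its target. A presentation of this kind presents an operad, and the
envelope of an operad is an FC. For the converse, connected components define a functor
from $\M^+$ to cospans, and this functor prevents a connected generator from splitting.

Two of the assertions need amending. Assertion (3) requires that the underlying groupoid
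of $\M^+$ be $\Iso(\M\downarrow\M)$. This is used in \cite{KM} and is not automatic; we
give a criterion for it and an example where (3) fails without it. Assertion (4) is false
as stated. We prove it in exactly the cases in which it is true, namely when all basic
morphisms have one input and one output. We work with ordinary categories and take
``free'' literally. The enriched variants and the freeness over a ground monoid sketched
in \cite[\S\S1.1.3--1.1.4]{KM} are not treated, except that we show that (1) fails for
the main example of the latter kind.

The ingredients have the following sources. Connected components of chains, their
indexing by cospans, and the reduction of the generators to connected pairs are from
\cite[\S\S2.3, 2.4, 4.1]{KM}; see \cite{KM2} for a related reduction to basic data and
\cite{BH} for the link to properads. Barkan and Steinebrunner \cite{BS} view the
prehereditary condition as a property of the composition map on a levelwise free nerve.
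The freeness in Lemma~\ref{lem:chains} also follows from their theorem that free
$\mathbb E_\infty$--monoids are closed under finite limits and retracts; we prove it
directly. Envelopes go back to \cite{BV,He}, and their relation to FCs is in
\cite{KW,Ca,BKW}. An operad given by generators and relations also underlies the plus
construction of \cite{BM}. Our proofs use no result of \cite{KM}. Apart from coherence,
they quote only the two standard properties of envelopes stated in \S\ref{sec:env}.

\subsection*{Outline}
In \S\ref{sec:plus} we define $\M^+$ and find its isomorphisms, and in \S\ref{sec:ufc} we
decompose chains. Assertions (1)--(3) are proved in \S\ref{sec:main} as
Theorem~\ref{thm:main}. Assertion (4) is settled in \S\ref{sec:cubical} by
Theorem~\ref{thm:cubical}. The examples in \S\ref{sec:examples} show that the statements
are sharp.

\section{Plus constructions and their isomorphisms}\label{sec:plus}

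\subsection{Preliminaries}

\subsubsection{Conventions}
Categories are small, after enlarging the universe if necessary, so the size conditions
on FCs and UFCs are automatic. Monoidal means symmetric monoidal, monoidal functors are
strong, and operads are colored and symmetric. We suppress associativity and unit
constraints and form products $\bigotimes_{i\in I}$ over arbitrary finite sets.

For a monoidal category $(\M,\ot,\unit)$ and $n\geq1$, let $N_n=N_n(\M)$ be the groupoid
of \emph{chains} $(\phi_n,\dots,\phi_1)$ with $\phi_k\colon X_{k-1}\to X_k$.
Isomorphisms and monoidal products of chains are taken levelwise. Chains of length two
and three are called \emph{pairs} and \emph{triples}. The groupoid $N_1$ is
$\Iso(\M\downarrow\M)$, and its morphisms are written
$(\sigma\Da\sigma')\colon\phi\to\sigma'\phi\sigma^{-1}$. Note that $X\mapsto\id_X$ is a
fully faithful monoidal functor $\Iso(\M)\to N_1$.

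\subsubsection{Free monoidal groupoids}\label{sec:free}
The free monoidal groupoid $\W^\boxtimes$ on a groupoid $\W$ has words in objects of $\W$
as its objects. A morphism is a permutation together with a morphism of $\W$ for each
letter. A monoidal groupoid $\Gpd$ is \emph{free} on a full replete subgroupoid $\W$, its
\emph{basis}, if $\W^\boxtimes\to\Gpd$ is an equivalence. In that case, restriction is an
equivalence from monoidal functors and monoidal transformations on $\Gpd$ to functors and
natural transformations on $\W$.

Objects of $\W$ are called \emph{basic}. For each $x\in\Gpd$ we choose a decomposition
$x\cong\bigotimes_{v\in|x|}x_v$ into basic factors, the trivial one if $x$ is basic. This
makes $x\mapsto|x|$ a monoidal functor to finite sets and bijections.

An \emph{$I$--splitting} of $x$ is a family $(x_i)_{i\in I}$ with an isomorphism
$\bigotimes_i x_i\to x$. An isomorphism of splittings is a family of isomorphisms
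$x_i\to x_i'$ compatible with the maps to $x$. In a free groupoid, a splitting has a
\emph{labeling} $|x|\to I$, which records the $x_i$ that contains each basic factor. The
description of $\W^\boxtimes$ gives the following two facts.
\begin{enumerate}
\item[(S1)] Every map $|x|\to I$ is the labeling of a splitting. Two splittings are
isomorphic if and only if their labelings agree, and then the isomorphism is unique.
\item[(S2)] A monoidal functor $T$ between free groupoids turns the decomposition of $x$
into a splitting of $Tx$. We call its labeling $|Tx|\to|x|$ the \emph{canonical map}.
The functor $T$ acts on all labelings by precomposition with this map. Hence canonical
maps are natural in $x$ and compatible with $\ot$ and with composition of functors.
\end{enumerate}

\subsubsection{Feynman categories and envelopes}\label{sec:env}
A \emph{Feynman category} with basis $\V$ is a monoidal category $\F$ such that
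$\Iso(\F)$ is free on $\V$ and $N_1(\F)$ is free on the morphisms with target in $\V$
\cite{KW}. These are its \emph{basic morphisms}.

The \emph{envelope} $\Env(\Op)$ of an operad $\Op$ is the monoidal category whose objects
are words in the colors, with
\[
\Hom\bigl((a_i)_{i\in I},(b_j)_{j\in J}\bigr)
=\coprod_{f\colon I\to J}\ \prod_{j\in J}\Op\bigl((a_i)_{i\in f^{-1}(j)};b_j\bigr).
\]
We use two standard consequences of this formula, see \cite[\S5]{BKW}. First,
restriction is an equivalence from monoidal functors $\Env(\Op)\to\E$ to $\Op$--algebras
in $\E$, for every monoidal category $\E$. Second, $\Env(\Op)$ is an FC whose basic
objects are the one--letter words.

\subsection{Generators and relations}

\begin{df}\label{df:plus}
The \emph{plus construction} $\M^+$ is the monoidal category obtained from $N_1$ by
adjoining a morphism $\gamma_{\psi,\phi}\colon\psi\ot\phi\to\psi\phi$ for each pair,
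subject to the following relations.
\begin{enumerate}
\item[(E)] \emph{Equivariance.} For each isomorphism
$(\psi,\phi)\to(\psi',\phi')$ with components $\sigma_0,\sigma_1,\sigma_2$,
\[
(\sigma_0\Da\sigma_2)\circ\gamma_{\psi,\phi}
=\gamma_{\psi',\phi'}\circ\bigl((\sigma_1\Da\sigma_2)\ot(\sigma_0\Da\sigma_1)\bigr).
\]
\item[(I)] \emph{Interchange.}
$\gamma_{\psi\ot\psi',\phi\ot\phi'}
=(\gamma_{\psi,\phi}\ot\gamma_{\psi',\phi'})\circ\tau^{23}$, where $\tau^{23}$ switches
the middle factors, and $\gamma_{\id_\unit,\id_\unit}=\id$.
\item[(A)] \emph{Associativity.}
$\gamma_{\chi\psi,\phi}\circ(\gamma_{\chi,\psi}\ot\id)
=\gamma_{\chi,\psi\phi}\circ(\id\ot\gamma_{\psi,\phi})$ for each triple.
\end{enumerate}
\end{df}

Relations (E) and (I) say that $\gamma$ is a monoidal transformation between two monoidal
functors on $N_2$. So monoidal functors $\M^+\to\E$ are the same as \emph{indexing data}
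in $\E$. Such a datum is a monoidal functor $D\colon N_1\to\E$ together with a monoidal
transformation $D\psi\ot D\phi\to D(\psi\phi)$ on $N_2$ that satisfies (A).

\begin{rmk}
In \cite[\S1.2]{KM} one adjoins the $\gamma$'s and morphisms
$\mu\colon\phi\boxtimes\phi'\to\phi\ot\phi'$ to $N_1^\boxtimes$, inverts the $\mu$'s, and
passes to the equivalent subcategory of one--letter words. The relations on $\mu$ say
that the inclusion of $N_1$ is monoidal, and the others are (E), (I) and (A). The result
thus has the same universal property. The nullary case of (I) is left implicit there. It
is needed, since otherwise $\gamma_{\id_\unit,\id_\unit}$ would be a non--identity
endomorphism of the unit, which no FC has.
\end{rmk}

\subsection{The underlying groupoid}
We say that $\M$ has \emph{trivial Picard groupoid} if each $\ot$--invertible object is
uniquely isomorphic to $\unit$. A morphism of $\M$ is \emph{trivial} if it is isomorphic
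to $\id_\unit$ in $N_1$.

\begin{lem}\label{lem:iso}
If $\M$ has trivial Picard groupoid, then $\Iso(\M^+)=N_1$, and $\gamma_{\psi,\phi}$ is
invertible if and only if $\psi$ and $\phi$ are trivial.
\end{lem}

\begin{proof}
By hypothesis, any two trivial morphisms are uniquely isomorphic in $N_1$. If
$\phi\ot\phi'$ is trivial, then so are $\phi$ and $\phi'$. Indeed, their sources and
targets are invertible, so they are isomorphic to elements of the commutative monoid
$\Hom(\unit,\unit)$ whose product is invertible.

Let $Z$ be $N_1$ with a new morphism $0$ adjoined to each hom--set, absorbing for $\circ$
and $\ot$. In $Z$, let $\gamma_{\psi,\phi}$ be the unique isomorphism if $\psi$ and
$\phi$ are trivial, and $0$ otherwise. In each relation, both sides are $0$ unless all
entries of the chains involved are trivial, in which case both are the unique
isomorphism. We get a monoidal functor $\M^+\to Z$ that extends the inclusion of $N_1$.
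Hence $N_1\to\M^+$ is faithful.

An isomorphism is not sent to $0$, so any expression for it involves only $\gamma$'s of
pairs of trivial morphisms. Such a pair is isomorphic to $(\id_\unit,\id_\unit)$, so its
$\gamma$ lies in $N_1$ by (E) and (I).
\end{proof}

\section{Unique factorization categories}\label{sec:ufc}

\subsection{Connected chains}

\begin{df}
A \emph{unique factorization category} is a monoidal category $\M$ such that $N_1$ is
free. The objects of its basis $\W$ are the \emph{basic morphisms} of $\M$.
\end{df}

\noindent{\sc NB:} A UFC has trivial Picard groupoid, because free groupoids do and
$\Iso(\M)$ embeds fully faithfully in $N_1$.

\smallskip
Let $\M$ be a UFC, and put $|X|=|\id_X|$. Apply (S2) to the two endofunctors of $N_1$
that send $\phi\colon X\to Y$ to $\id_X$ and to $\id_Y$. This gives a cospan
\begin{equation}\label{eq:cospan}
|X|\longrightarrow|\phi|\longleftarrow|Y|.
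\end{equation}
The elements of $|X|$ and $|Y|$ are the \emph{inputs} and \emph{outputs} of $\phi$. The
\emph{graph} $\Gamma(c)$ of a chain $c=(\phi_n,\dots,\phi_1)$ has the vertices
$\coprod_k|\phi_k|$ and the edges $\coprod_{0<k<n}|X_k|$, attached by \eqref{eq:cospan}.
It is functorial in $c$ and takes $\ot$ to disjoint union. We call $c$ \emph{connected}
if $\Gamma(c)$ has exactly one component.

\begin{lem}\label{lem:chains}
For a UFC, $N_n$ is free on the connected chains, and $|c|=\pi_0\Gamma(c)$.
\end{lem}

\begin{proof}
We first show that $I$--splittings of $c$ are classified, up to unique isomorphism, by
maps $\pi_0\Gamma(c)\to I$. A splitting of $c$ splits each $\phi_k$ and so labels the
vertices. The splittings of $\phi_k$ and $\phi_{k+1}$ induce the same splitting of $X_k$,
so by (S2) the labels agree along edges.

Conversely, given such labels, split each $\phi_k$ accordingly. Each inner object $X_k$
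acquires two splittings, whose images under $X\mapsto\id_X$ have the same labeling. By
(S1) and full faithfulness, the two are uniquely isomorphic. Composing the factors of
$\phi_k$ with these isomorphisms makes them composable with the factors of $\phi_{k+1}$,
and this gives a splitting of $c$. If two splittings of $c$ have the same labels, their
restrictions to each $\phi_k$ are uniquely isomorphic. These isomorphisms agree over the
$X_k$, again by uniqueness, so they form a unique isomorphism of splittings of $c$.

Now the identity of $\pi_0\Gamma(c)$ splits $c$ into connected chains. An isomorphism
$\bigotimes_{i\in I}c_i\to\bigotimes_{j\in J}c'_j$ between products of connected chains
induces a bijection $\pi\colon I\to J$ of components. After reindexing by $\pi$, it is a
$J$--splitting of the target with the same labels as the tautological one. It therefore
comes from unique isomorphisms $c_i\to c'_{\pi(i)}$.
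\end{proof}

We write $|\psi,\phi|$ for $|(\psi,\phi)|$, and similarly for triples.

\begin{cor}\label{cor:pushout}
For each triple, the canonical maps induce bijections
\[
|\chi,\psi|\amalg_{|\chi\psi|}|\chi\psi,\phi|\ \cong\ |\chi,\psi,\phi|\ \cong\
|\chi,\psi\phi|\amalg_{|\psi\phi|}|\psi,\phi|.
\]
\end{cor}

\begin{proof}
Since $|\chi\psi,\phi|=|\chi\psi|\amalg_{|X_1|}|\phi|$, the left side is
$|\chi,\psi|\amalg_{|X_1|}|\phi|$. By (S2), the map $|X_1|\to|\chi,\psi|$ through
$|\chi\psi|$ equals the one through $|\psi|$. So this pushout is
$\pi_0\Gamma(\chi,\psi,\phi)$. The right side is symmetric.
\end{proof}

\subsection{The prehereditary condition}

\begin{df}\label{df:preher}
A UFC is \emph{prehereditary} if, for every $n\geq0$, each pair with
$\psi\phi\cong\chi_1\ot\cdots\ot\chi_n$ is isomorphic to a product of $n$ pairs
$(\psi_i,\phi_i)$ with $\psi_i\phi_i\cong\chi_i$.
\end{df}

This is \cite[Definition 1.13]{KM}, where the case $n=2$ is written out. The case $n=0$
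is included in the formulation of \cite[Proposition 4.4]{KM}, and it cannot be omitted;
see Example~\ref{ex:closed}.

\begin{lem}\label{lem:preher}
A UFC is prehereditary if and only if every connected pair has a basic composite. In that
case the canonical map $|\psi\phi|\to|\psi,\phi|$ is bijective for every pair, and every
connected triple has a basic composite.
\end{lem}

\begin{proof}
Suppose $\M$ is prehereditary and the composite of a connected pair has $n$ basic
factors. Then the pair is a product of $n$ pairs with nonempty graphs, so $n=1$.

Conversely, suppose connected pairs have basic composites. Then the composites of the
connected factors of any pair are the basic factors of its composite. This is the
asserted bijection, and grouping the factors according to the $\chi_i$ verifies
Definition~\ref{df:preher}. Finally, Corollary~\ref{cor:pushout} now gives
$|\chi,\psi,\phi|\cong|\chi\psi,\phi|\cong|\chi\psi\phi|$.
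\end{proof}

\section{UFCs, envelopes and Feynman categories}\label{sec:main}

\subsection{Connected generators and relations}

\begin{prop}\label{prop:env}
Let $\M$ be a prehereditary UFC. Then $\M^+\simeq\Env(\Op)$ for the following operad
$\Op$, by an equivalence that sends each color to itself. The colors are the basic
morphisms. The generators are the morphisms of $\W$, as unary operations, and one
operation $\gamma_{\psi,\phi}$ for each connected pair, from the basic factors of $\psi$
and $\phi$ to $\psi\phi$. The relations are those of $\W$, \textup{(E)} for isomorphisms
of connected pairs, and \textup{(A)} for connected triples.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:preher}, the output of each generator is a color. Each instance of (E)
is an equation between operadic terms, because a morphism of $N_1$ consists of a
permutation and morphisms of $\W$. Let $\Op_0$ be the operad presented without (A).

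A $\Op_0$--algebra in $\E$ is a functor $\W\to\E$, or equivalently a monoidal functor
$D\colon N_1\to\E$, together with a transformation $D\psi\ot D\phi\to D(\psi\phi)$ that
is natural on connected pairs. By Lemma~\ref{lem:chains}, this transformation extends
uniquely to a monoidal transformation on $N_2$.

Apply this to the tautological algebra in $\Env(\Op_0)$. For a connected triple, the two
sides of (A) are morphisms whose target is a single color, by Lemma~\ref{lem:preher}.
They are thus operations of $\Op_0$, and $\Op$ is the quotient that identifies them.

In any $\Op_0$--algebra, the two sides of (A) are monoidal transformations on $N_3$. By
Lemma~\ref{lem:chains}, they agree as soon as they agree on connected triples. Likewise,
a monoidal transformation $D\to D'$ commutes with all $\gamma$'s as soon as it commutes
with the connected ones. So restriction is an equivalence from indexing data in $\E$ to
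$\Op$--algebras in $\E$. The universal datum in $\M^+$ therefore gives a monoidal functor
$\Env(\Op)\to\M^+$ that induces an equivalence on monoidal functors into every $\E$. Such
a functor is an equivalence.
\end{proof}

Let $\Cospan$ be the category of finite sets and isomorphism classes of cospans, composed
by pushout and monoidal under disjoint union.

\begin{prop}\label{prop:kappa}
For every UFC there is a monoidal functor $\kappa\colon\M^+\to\Cospan$ that extends
$\phi\mapsto|\phi|$ and sends $\gamma_{\psi,\phi}$ to the cospan of canonical maps
$|\psi|\amalg|\phi|\to|\psi,\phi|\leftarrow|\psi\phi|$.
\end{prop}

\begin{proof}
Relations (E) and (I) hold by (S2). By Corollary~\ref{cor:pushout}, both sides of (A) are
sent to
$|\chi|\amalg|\psi|\amalg|\phi|\to|\chi,\psi,\phi|\leftarrow|\chi\psi\phi|$.
\end{proof}

\subsection{Formulas and composition graphs}
Let $\M$ be a UFC. A \emph{formula} is an expression built from basic morphisms, its
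\emph{leaves}, by three operations: finite, possibly empty, $\ot$--products; the action
of isomorphisms $(\sigma\Da\sigma')$; and the composition $G\circ F$ of formulas whose
values in $\M$ are composable. Reading each composition as a $\gamma$ turns a formula $F$
with leaves $\phi_1,\dots,\phi_n$ and value $\psi$ into a morphism
$[F]\colon\phi_1\ot\cdots\ot\phi_n\to\psi$ of $\M^+$.

The \emph{composition graph} $\Gamma(F)$ is defined recursively. A leaf is a vertex with
a tail for each input and each output. A product is a disjoint union, and an isomorphism
relabels the tails. In $G\circ F$, the output tails of $\Gamma(F)$ are joined to the
input tails of $\Gamma(G)$. Formulas encode the decorated box diagrams of
\cite[\S\S3.4--3.5]{KM}, and $\Gamma(F)$ is the associated graph with its strands split
as in \cite[\S5.6.1]{KM}.

\begin{lem}\label{lem:graph}
In a prehereditary UFC, the value of a formula $F$ is basic if and only if $\Gamma(F)$ is
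connected.
\end{lem}

\begin{proof}
We show by induction that a formula with value $\phi$ has $\pi_0\Gamma(F)\cong|\phi|$,
with the tails attached by \eqref{eq:cospan}. This is clear for leaves, products and
isomorphisms. If $G$ and $F$ have values $\psi$ and $\phi$, the induction hypothesis and
Lemma~\ref{lem:preher} give $\pi_0\Gamma(G\circ F)\cong|\psi,\phi|\cong|\psi\phi|$. The
last bijection respects the tails by (S2).
\end{proof}

\subsection{The characterization}

\begin{thm}[Kaufmann--Monaco]\label{thm:main}
Let $\M$ be a monoidal category.
\begin{enumerate}
\item If $\M$ is a prehereditary UFC with basis $\W$, then $\M^+$ is an FC with
underlying groupoid $N_1$ and basis $\W$. Its basic morphisms out of $\phi$ are precisely
the composites of a decomposition $\phi\cong\phi_1\ot\cdots\ot\phi_n$ with $[F]$, where
$F$ is a formula with these leaves whose composition graph is connected.
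\item For every UFC, the morphisms of this form generate $\M^+$ under $\ot$ and $\circ$,
together with the isomorphisms.
\item Conversely, if $\M^+$ is an FC with underlying groupoid $N_1$ and basis $\V$, then
$\M$ is a prehereditary UFC with basis $\V$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{prop:env}, $\M^+$ is equivalent to an envelope, so it is an FC.
Lemma~\ref{lem:iso} identifies its groupoid with $N_1$, and hence its basis with $\W$. A
basic morphism is a decomposition followed by a term in the generators of $\Op$. Writing
each $\gamma$ as a composition turns the term into a formula. It remains to apply
Lemma~\ref{lem:graph}.

(2) By Lemma~\ref{lem:chains}, (E) and (I), every $\gamma$ is isomorphic to a product of
morphisms $\gamma_p$ with $p$ connected. Decomposing the two entries of $p$ gives a
formula for $\gamma_p$ whose graph is $\Gamma(p)$ with tails added.

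(3) The groupoid $N_1$ is free on $\V$, so $\M$ is a UFC. Let $p$ be a connected pair.
Since $\M^+$ is an FC, $\gamma_p$ is isomorphic to a product
$\alpha_1\ot\cdots\ot\alpha_n$ of morphisms with basic targets. Apply $\kappa$. The apex
of $\kappa(\gamma_p)$ is a point, and it is the disjoint union of the apexes of the
$\kappa(\alpha_i)$. Each of these is nonempty, because it receives a map from a
one--point target. Hence $n=1$, and the composite of $p$ is basic. By
Lemma~\ref{lem:preher}, $\M$ is prehereditary.
\end{proof}

With Lemma~\ref{lem:iso}, we get a version that does not mention the groupoid of $\M^+$.

\begin{cor}\label{cor:main}
A monoidal category $\M$ is a prehereditary UFC if and only if $\M^+$ is an FC and $\M$
has trivial Picard groupoid. \qed
\end{cor}

\section{Degree functions and cubical structures}\label{sec:cubical}

We use the terminology of \cite[Definition 2.11]{KM}. A \emph{proper degree function}
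assigns a natural number to each morphism, additively for $\circ$ and $\ot$. The
morphisms of degree $0$ must be exactly the isomorphisms, and those of degree at most $1$
must generate. By interchange, a morphism of degree $n\geq1$ is then a composite of $n$
morphisms of degree $1$. The category is \emph{cubical} if these factorizations, taken up
to isomorphisms of the intermediate objects, form an $\mathbb S_n$--torsor, and
concatenation is equivariant for
$\mathbb S_n\times\mathbb S_m\subset\mathbb S_{n+m}$.

\begin{thm}\label{thm:cubical}
For a prehereditary UFC $\M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\M^+$ has a proper degree function.
\item[(b)] Every basic morphism of $\M$ has exactly one input and one output.
\item[(c)] There is a proper degree function on $\M^+$ in which $\gamma_{\psi,\phi}$ has
degree $1$ for all basic $\psi$ and $\phi$, and $\M^+$ is cubical for it.
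\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (a).

\emph{(a) implies (b).} Let $d$ be a proper degree function, let $\phi\colon X\to Y$ be
basic, and put $e=\id_X$. Relation (A) for $(\phi,e,e)$ gives
\begin{equation}\label{eq:degree}
d(\gamma_{\phi,e})=d(\gamma_{e,e}).
\end{equation}
By Lemma~\ref{lem:iso} the left side is positive, so $e$ is not trivial and $\phi$ has an
input. By symmetry it has an output. Consequently both maps in \eqref{eq:cospan} are
surjective for every morphism. For $e$ they are then bijective, so $(\phi,e)$ is
connected and $(e,e)$ has $\#|X|$ components. It now suffices to show that
$d(\gamma_p)=1$ for connected $p$, since \eqref{eq:degree} then reads $1=\#|X|$, and
outputs are treated symmetrically.

By surjectivity, a connected triple has vertices on all three levels. Thus each side of
each relation (A) of $\Op$ contains at least two $\gamma$'s. The other relations preserve
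the number of $\gamma$'s. So $\gamma_p$ is not equal to any term with two or more
$\gamma$'s. It is therefore not a composite of two non--isomorphisms. As it is not
invertible, its degree is $1$.

\emph{(b) implies (c).} Now the maps \eqref{eq:cospan} are bijections, so the connected
chains are the chains of basic morphisms. A \emph{string} from a nonempty family
$(\phi_i)_{i\in I}$ of basic morphisms to $\psi$ is an ordering $I\cong\{1,\dots,n\}$
together with isomorphisms $\sigma_0,\dots,\sigma_n$ of $\M$ such that
\[
\psi=\sigma_n\phi_n\sigma_{n-1}\cdots\sigma_1\phi_1\sigma_0.
\]
Strings form an operad under substitution. The relations of $\Op$ hold in it, so it
receives a map from $\Op$, which is clearly surjective.

This map is also injective. By (A) and (E), each connected chain $c$ has a well--defined
iterated composition $\gamma_c$, natural in $c$. Using (E) to move isomorphisms towards
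the inputs, we write any operation as $\gamma_c\circ\bigotimes_k(a_k\Da b_k)$ for some
ordering of the inputs. Its string has $\sigma_0=a_1^{-1}$, $\sigma_k=a_{k+1}^{-1}b_k$
for $0<k<n$, and $\sigma_n=b_n$. Two such expressions with the same string differ by an
isomorphism of chains that is the identity at both ends. By naturality they are equal.

Thus a morphism of $\M^+$ is a family of strings. Call the positions of
$\sigma_1,\dots,\sigma_{n-1}$ the \emph{gaps} of a string. The total number of gaps is
additive, vanishes exactly on isomorphisms, and equals $1$ on the connected generators.
So it is a proper degree function of the required kind.

A factorization $\alpha=\alpha''\circ\alpha'$ singles out a subset of the gaps of
$\alpha$, namely those coming from $\alpha'$. Every subset occurs, and it determines the
factorization up to an isomorphism of the middle object. Indeed, the remaining gaps cut
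the strings of $\alpha$ into blocks. After such an isomorphism, $\alpha'$ consists of
these blocks with identities at their ends, and this determines $\alpha''$. Hence the
factorizations of $\alpha$ into morphisms of degree $1$ correspond to the orderings of
its gaps. These form a torsor under the symmetric group, compatibly with concatenation.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}[Cubicality fails]
The category $\Surj$ of finite sets and surjections is a prehereditary UFC, whose basic
morphisms are the maps onto a point. The map $\pi\colon\{1,2\}\to\{1\}$ has two inputs.
By Theorem~\ref{thm:cubical}, the FC $\Surj^+$ has no proper degree function. Concretely,
(A) for $(\pi,\id,\id)$ equates a term with two connected generators to a term with
three. This reflects a known distinction \cite{Ma}: without a unit, May's simultaneous
operadic compositions do not factor into partial compositions $\circ_i$.
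\end{ex}

\begin{ex}[The converse needs the groupoid]
Let $\M$ have two objects $\unit$ and $L$, only identity morphisms, and $L\ot L=\unit$.
It is not a UFC. Identify $N_1$ with $\M$. Every morphism of $\M^+$ is a composite of
$a=\gamma_{L,L}\colon\unit\to L$ and $b=a\ot\id_L\colon L\to\unit$. By (I) we have
$b\circ a=a\ot a=\id$, and tensoring with $\id_L$ gives $a\circ b=\id$. So $\M^+$ is
equivalent to the terminal category, which is an FC with empty basis.
\end{ex}

\begin{ex}[Closed components]\label{ex:closed}
The categories $\Span$ and $\Cospan$ of spans and cospans of finite sets are counted as
prehereditary UFCs in \cite[\S2.4]{KM}, by disregarding components that are scalars. Both
have trivial Picard groupoid. In $\Span$, the pair $\emptyset\to\{*\}\to\emptyset$
composes to $\id_\emptyset$, which violates Definition~\ref{df:preher} for $n=0$. In
$\Cospan$, the scalar $r=(\emptyset\to\{*\}\leftarrow\emptyset)$ is not trivial, yet the
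symmetry of $r\ot r$ is the identity, so $N_1$ is not free. By Corollary~\ref{cor:main},
neither plus construction is an FC.

Giving scalars length zero does not help. The scalar $r$ is the composite of two basic
cospans, so $\Cospan^+$ then has a morphism from length two to length zero, which is
impossible in an FC.
\end{ex}

\begin{ex}[The graph does not determine the morphism]
Proposition~\ref{prop:env} gives all relations among basic morphisms. They do not
identify all formulas with the same graph. Take the prehereditary UFC of cospans with
surjective legs, and its basic morphisms $e\colon1\to1$, $\delta\colon1\to2$ and
$m\colon2\to1$. The formulas
\[
\bigl((e\circ e)\ot m\bigr)\circ\bigl(((e\ot e)\circ\delta)\ot e\bigr)
\quad\text{and}\quad
(e\ot m)\circ\bigl((((e\circ e)\ot e)\circ\delta)\ot e\bigr)
\]
have the same composition graph. Each side of (A) contains a generator
$\gamma_{\psi,\phi}$ for which all factors of $\psi$, or all factors of $\phi$, are
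outputs of further $\gamma$'s. The first term has no such generator, and the other
relations preserve the way in which the $\gamma$'s are nested. The second term is nested
differently, so the two morphisms are distinct. The graph in
Theorem~\ref{thm:main}(1) must therefore be taken together with its formula.
\end{ex}

\end{document}
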